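\documentclass[final,leqno]{siamltex}

\usepackage{amsmath,amssymb}

\title{A short proof of the efficient representability
of the bi-uniform matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\maketitle

\begin{abstract}
Ball, Padr\'o, Weiner and Xing proved that a representation of any
bi-uniform matroid can be computed in polynomial time, both over
suitable extension fields and over large prime fields.
We give a simpler proof.
Two Reed--Solomon codes are tied together at $d$ points,
where $d$ is the sum of the sub-ranks minus the rank.
A linear dependence among the elements of a basis would then produce
a nonzero polynomial of degree at most $d-2$ with at least $d-1$ roots.
The argument covers all the fields in the original theorems,
and also smaller ones.
\end{abstract}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{REPRESENTABILITY OF THE BI-UNIFORM MATROID}{REPRESENTABILITY
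OF THE BI-UNIFORM MATROID}

\section{Introduction}

Knowing that a matroid is representable over all large fields is not
the same as being able to write down a representation.
A random matrix of the right shape may work with high probability,
but the obvious way to certify it is to inspect exponentially many
minors. One therefore looks for deterministic constructions that run
in polynomial time, and for fields that are as small as possible.

These questions arise in secret sharing, where a representation over a
finite field gives an ideal linear scheme for each port of the
matroid~\cite{Bri89}. They also arise in distributed storage, in the
search for maximally recoverable codes~\cite{BG26}.

For uniform matroids, Reed--Solomon codes give a construction whose
proof is just a count of the roots of a polynomial.
The next case is that of the bi-uniform matroids of Ng and
Walker~\cite{NgWa01}. Their ground set is split into two parts,
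and a set is independent when it has at most $k$ elements, at most $m$
of them in the first part and at most $\ell$ in the second.
Let $N$ be the size of the larger part and put $d=m+\ell-k$.

Ball, Padr\'o, Weiner and Xing~\cite{BPWX} proved that all these
matroids can be represented efficiently.
The cases $d\le 1$ are easy. For $d\ge2$, their Theorems~5.1, 5.2
and~5.4 give representations over the following fields, respectively.
\begin{enumerate}
\item
$\mathbb{F}_q$, if $d=2$, $q$ is odd and $N\le (q-1)/2$.
\item
$\mathbb{F}_{q_0^s}$, for every prime power $q_0>N$ and every
$s>d(d-1)/2$.
\item
$\mathbb{F}_p$, for every prime $p>K^h$, where $m\ge\ell$,
$K=\lceil N/2\rceil+1$ and $h=md(1+d(d-1)/2)$.
\end{enumerate}
The last two statements, which apply to all $d\ge2$,
form their main result.

In this paper we show that a count of roots is enough in the
bi-uniform case too.
We evaluate pairs of polynomials whose values are in prescribed ratios
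at $d$ auxiliary points, and three choices of the points and ratios
give the three statements.
The first is Theorem~\ref{st:d2}.
Theorem~\ref{st:ext} gives the second for all $s\ge d$,
by using conjugate points.
Theorem~\ref{st:prime} gives the third for all $p>(N+d)^{md}$,
by using the ratios $1,-1,1,\ldots\,$.
Apart from elementary algebra, the only result we use is Shoup's
algorithm for finding an irreducible polynomial~\cite{Sho90},
which is also needed in~\cite{BPWX}.

\section{Related work}
\label{pt:related}

The constructions that preceded~\cite{BPWX} either were not shown to
be efficient~\cite{FMP12,Ng03} or required one sub-rank to equal the
rank~\cite{Bri89,Tas07}.

The general construction in~\cite{BPWX} evaluates pairs of polynomials
that share $d$ coefficients, up to powers of a parameter $\beta$.
Each basis leads to a $d\times d$ matrix made of two blocks of shifted
coefficients. Its determinant is studied as a polynomial in $\beta$:
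the lowest term is identified and the degree is bounded.
For prime fields one also has to bound its coefficients, its real
roots and its value.
We keep the opening step of that proof, which is to evaluate pairs of
polynomials and divide out their known roots.
By tying values instead of coefficients, we dispense with the
parameter $\beta$ and with the analysis of that polynomial.
No determinant occurs in our proof for extension fields.
The use of squares and non-squares for $d=2$ is taken
from~\cite{BPWX}. The passage from characteristic zero to
$\mathbb{F}_p$ by bounding an integer determinant is as
in~\cite{BPWX,Tas07}.

Padr\'o~\cite{Pad23} later represented all lattice path matroids,
which include the bi-uniform ones, by means of isolating weights.
His proof also isolates the lowest term of a determinant.
For bi-uniform matroids it gives extension degree $k(k-1)/2$,
so it does not recover the second statement above,
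in which the degree depends only on $d$.

In coding theory, a representation of a bi-uniform matroid is a
maximally recoverable, or partial MDS, code with two local groups and
$d$ global parities.
Building on~\cite{MK19}, Cai, Miao, Schwartz and Tang~\cite{CMST22}
and Gopi and Guruswami~\cite{GG22} constructed such codes, for any
number of groups of equal size and equal rank.
For two groups, their fields have $q_0^d$ elements with $q_0$ about $N$.
Thus the exponent $d$ in Theorem~\ref{st:ext} is due to them.
Their proofs eliminate the local parities from a parity-check matrix
and then apply the theory of skew polynomials or of linearized
Reed--Solomon codes~\cite{Mar18}.
The twisted Frobenius recursion that defines our ratios, and the
condition on its twist $\gamma$, are borrowed from those codes.
Our contribution here is the proof, in which one ordinary polynomial
replaces that theory.
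Geometrically, our codes come from two rational curves that meet in
$d$ points. Reducible curves were proposed as a source of partial MDS
codes by Bogart et al.~\cite{BHKNV21}, whose explicit constructions
have at most two global parities.

Finally, the sign argument in Theorem~\ref{st:prime} is the classical
alternation principle of rational approximation;
see~\cite[Chapter~5]{Che66}.
We are not aware of an earlier use of it for this problem.

\section{The bi-uniform matroid}
\label{pt:defs}

Let $k,m,\ell$ be integers with $1\le m,\ell\le k\le m+\ell$, and let
$E$ be the disjoint union of finite sets $E_1$ and $E_2$ with
$|E_1|\ge m$ and $|E_2|\ge\ell$.
Throughout, $M$ is the \emph{bi-uniform matroid} on $E$ with
\emph{rank} $k$ and \emph{sub-ranks} $m,\ell$.
That is, $B\subseteq E$ is \emph{independent} when
\[
|B|\le k,\qquad |B\cap E_1|\le m,\qquad |B\cap E_2|\le\ell .
\]
The \emph{bases} are the independent sets with $k$ elements,
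and every independent set is contained in one.
A \emph{representation} of $M$ over a field $\mathbb{K}$ assigns a
vector of a $\mathbb{K}$-vector space to each element of $E$,
so that the independent sets are exactly those whose vectors are
linearly independent.

We write $d=m+\ell-k$ and $N=\max\{|E_1|,|E_2|\}$.
Note that $d\le\min\{m,\ell\}\le N$.
All algorithms are deterministic and, as in~\cite{BPWX},
the order of the field is part of the input.

\section{Representations of the bi-uniform matroid}
\label{pt:reps}

Identify $E_1$ and $E_2$ with subsets $F_1$ and $F_2$ of a field
$\mathbb{K}$; these two subsets may overlap.
Choose distinct points
$\alpha_0,\ldots,\alpha_{d-1}\in\mathbb{K}\setminus(F_1\cup F_2)$
and nonzero ratios $\lambda_0,\ldots,\lambda_{d-1}\in\mathbb{K}$.
Let $V$ be the space of pairs $(f,g)$ of polynomials in
$\mathbb{K}[X]$ such that
\[
\deg f<m,\qquad \deg g<\ell,\qquad
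f(\alpha_i)=\lambda_i\,g(\alpha_i)\quad(0\le i<d),
\]
where $\deg 0=-\infty$.
Assign to $x\in F_1$ the linear form $(f,g)\mapsto f(x)$ on $V$,
and to $y\in F_2$ the form $(f,g)\mapsto g(y)$.
The matrix of these forms is found with polynomially many field
operations, by computing a basis of $V$ and evaluating it.

For a basis $B$ of $M$, let $u$ and $v$ be the monic polynomials whose
roots, all simple, are the points of $F_1$ and of $F_2$, respectively,
that correspond to elements of $B$. Then $\deg u+\deg v=k$.
Consider the equations
\begin{equation}
\label{eq:system}
a(\alpha_i)\,u(\alpha_i)=\lambda_i\,b(\alpha_i)\,v(\alpha_i)
\qquad(0\le i<d)
\end{equation}
in polynomials $a,b$ with $\deg a<m-\deg u$ and $\deg b<\ell-\deg v$.
This is a homogeneous linear system with $d$ equations in $d$ unknown
coefficients.

\begin{lemma}
\label{st:criterion}
Every nonzero solution $(a,b)$ of~{\rm(\ref{eq:system})} satisfies
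\[
a\ne0,\qquad b\ne0,\qquad \deg a+\deg b\le d-2 .
\]
If there is no nonzero solution for any basis $B$,
then the linear forms above represent $M$ over $\mathbb{K}$.
\end{lemma}

\begin{proof}
The elements $\lambda_i$, $u(\alpha_i)$ and $v(\alpha_i)$ are nonzero.
So, if one of $a,b$ is zero, the other has $d$ roots and degree less
than $d$, and it is zero too.
Adding the bounds on the two degrees gives
$\deg a+\deg b\le m+\ell-k-2=d-2$.

The pairs in $V$ on which all the forms of $B$ vanish are the pairs
$(au,bv)$, where $(a,b)$ solves~(\ref{eq:system}).
If there is only the zero solution, then these $k$ forms span the dual
of $V$. Since $\dim V\ge m+\ell-d=k$, they are a basis of it.
Hence independent sets receive independent forms, and sets with more
than $k$ elements do not.
More than $m$ forms from $E_1$ are dependent because they involve only
the $m$ coefficients of $f$, and likewise for $E_2$.
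\end{proof}

For $d\le1$ the lemma leaves no room for a nonzero solution,
so every field with more than $N$ elements will do.
For $d=2$, only constants have to be excluded.

\begin{theorem}
\label{st:d2}
If $d=2$, then $M$ has a representation over every field
$\mathbb{F}_q$ of odd order $q\ge 2N+1$.
\end{theorem}

\begin{proof}
The map $x\mapsto x/(x-1)$ permutes $\mathbb{F}_q\setminus\{0,1\}$,
so it sends exactly $(q-1)/2$ points to non-squares.
Choose $F_1$ and $F_2$ among these points.
Take $\alpha_0=0$, $\alpha_1=1$, $\lambda_0=1$ and
$\lambda_1=\eta^{k+1}$, where $\eta$ is a non-square.
A nonzero solution of~(\ref{eq:system}) consists of two nonzero
constants, and dividing one equation by the other gives
\[
\eta^{k+1}=\frac{u(1)}{u(0)}\cdot\frac{v(0)}{v(1)} .
\]
The left side is a product of $k+1$ non-squares and the right side is
a product of $k$ non-squares, which is impossible.
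\end{proof}

We turn to the main result, first over extension fields.
The idea is that the Frobenius map turns a solution
of~(\ref{eq:system}) into a second solution of all the equations
but one.

\begin{theorem}
\label{st:ext}
Suppose that $d\ge2$. Let $q=q_0^s$, where $q_0\ge\max\{N,3\}$ is a
prime power and $s\ge d$.
Then $M$ has a representation over $\mathbb{F}_q$,
which can be computed in time polynomial in $|E|$, $q_0$ and $s$.
\end{theorem}

\begin{proof}
Take $F_1,F_2\subseteq\mathbb{F}_{q_0}$.
Let $\alpha\in\mathbb{F}_q$ have degree $s$ over $\mathbb{F}_{q_0}$,
and let $\gamma\in\mathbb{F}_q^*$ be an element that is not a
$(q_0-1)$th power. It exists because $q_0-1>1$ divides $q-1$. Put
\[
\alpha_0=\alpha,\quad \lambda_0=1,\qquad
\alpha_i=\alpha_{i-1}^{q_0},\quad
\lambda_i=\gamma\,\lambda_{i-1}^{q_0}\qquad(1\le i<d).
\]
As $s\ge d\ge2$, the $\alpha_i$ are distinct and lie outside
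$\mathbb{F}_{q_0}$.

Suppose that $(a,b)$ is a nonzero solution of~(\ref{eq:system}).
Let a bar over a polynomial mean that its coefficients are raised to
the power $q_0$, so that $\bar u=u$ and $\bar v=v$.
Raising the equation at $\alpha_{i-1}$ to the power $q_0$ and
multiplying by $\gamma$, we get
\[
\gamma\,\bar a(\alpha_i)\,u(\alpha_i)
=\lambda_i\,\bar b(\alpha_i)\,v(\alpha_i)\qquad(1\le i<d).
\]
Multiply this by $b(\alpha_i)$, subtract~(\ref{eq:system}) multiplied
by $\bar b(\alpha_i)$, and cancel $u(\alpha_i)$.
It follows that the polynomial
\[
\gamma\,\bar a\,b-a\,\bar b
\]
vanishes at the $d-1$ points $\alpha_1,\ldots,\alpha_{d-1}$.
Its degree is at most $d-2$, so it is zero.
If $a_*$ and $b_*$ are the leading coefficients of $a$ and $b$, then
$\gamma a_*^{q_0}b_*=a_*b_*^{q_0}$.
Hence $\gamma=(b_*/a_*)^{q_0-1}$, contrary to the choice of $\gamma$.
By Lemma~\ref{st:criterion}, we have a representation of $M$.

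It remains to compute $\alpha$ and $\gamma$.
Shoup's algorithm~\cite{Sho90} finds an irreducible polynomial of
degree $s$ over $\mathbb{F}_{q_0}$ in time polynomial in $q_0$ and $s$,
and this gives both $\mathbb{F}_q$ and $\alpha$.
We find $\gamma$ by the familiar device of extracting roots repeatedly.
Start with any $\gamma\in\mathbb{F}_{q_0}\setminus\{0,1\}$ and, as long
as the $\mathbb{F}_{q_0}$-linear equation $z^{q_0}=\gamma z$ has a
nonzero solution $z\in\mathbb{F}_q$, replace $\gamma$ by $z$.
The starting element is a power of $z$, so the multiplicative order of
$z$ has a common factor with $q_0-1$.
It is therefore at least twice the order of $\gamma=z^{q_0-1}$.
Thus the process stops within $\log_2 q$ steps,
at an element that is not a $(q_0-1)$th power.
\end{proof}

The conditions $q_0>N$ and $s>d(d-1)/2$ imply those of
Theorem~\ref{st:ext}, because $N\ge d\ge2$ and $d(d-1)/2\ge d-1$.
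So it contains~\cite[Theorem~5.2]{BPWX}.
As there, the running time is polynomial in $|E|$ alone whenever $q_0$
and $s$ are polynomially bounded.
For instance, one can take $s=d$ and a power of two $q_0$ with
$N<q_0\le2N$.

Over prime fields, signs play the role of the Frobenius map.

\begin{theorem}
\label{st:prime}
Suppose that $d\ge2$ and $m\ge\ell$. Let $p>(N+d)^{md}$ be a prime.
Then $M$ has a representation over $\mathbb{F}_p$,
which can be computed in time polynomial in $|E|$ and $\log p$.
\end{theorem}

\begin{proof}
Take $F_j=\{-1,-2,\ldots,-|E_j|\}$ for $j=1,2$, and put
$\alpha_i=i$ and $\lambda_i=(-1)^i$.
The integers from $-N$ to $d-1$ are distinct modulo $p$, so this choice
is valid over both $\mathbb{Q}$ and $\mathbb{F}_p$.

Suppose that $(a,b)$ is a nonzero solution of~(\ref{eq:system})
over $\mathbb{Q}$.
Since $ab$ has degree at most $d-2$, its finite difference of order
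$d-1$ is zero. Therefore
\[
0=\sum_{i=0}^{d-1}\binom{d-1}{i}(-1)^i\,a(i)\,b(i)
=\sum_{i=0}^{d-1}\binom{d-1}{i}\frac{v(i)}{u(i)}\,b(i)^2 .
\]
All the $u(i)$ and $v(i)$ are positive, so $b$ vanishes at
$0,\ldots,d-1$. This contradicts $b\ne0$ and $\deg b\le d-2$.

The determinant of the system~(\ref{eq:system}) is thus a nonzero
integer. Up to sign, its entries are values at $0,\ldots,d-1$ of
polynomials $X^ju$ and $X^jv$ of degree less than $m$.
Each entry is then a product of at most $m-1$ integers of absolute
value less than $N+d$.
So the determinant has absolute value at most
$d!\,(N+d)^{(m-1)d}\le(N+d)^{md}<p$, and it is nonzero modulo $p$.
Lemma~\ref{st:criterion} now applies over $\mathbb{F}_p$.
All the data are explicit, which gives the running time.
\end{proof}

With $K$ and $h$ as in the introduction, we have
$N+d\le 2N\le(N/2+1)^2\le K^2$ and $h\ge2md$.
Hence $(N+d)^{md}\le K^h$, and Theorem~\ref{st:prime}
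contains~\cite[Theorem~5.4]{BPWX}.

\end{document}
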